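\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\Cone}{\widehat{Gr}_{\iso}}
\newcommand{\Ext}{\bigwedge\nolimits}

\title[Universality for maximal isotropic Grassmannians]
{A short proof of universality for maximal isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seynnaeve and Tairi proved that pullbacks of the equations of $Gr_{\iso}(3,7)$ and $Gr_{\iso}(4,8)$ cut out all maximal isotropic Grassmannians in their Pl\"ucker embeddings. We give a short proof of their theorem. It uses only linear algebra and is valid over every field of characteristic different from $2$.
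\end{abstract}

\maketitle

\section{Introduction}

The Pl\"ucker embedding identifies the Grassmannian $Gr(k,V)$ with the variety of decomposable elements in $\mathbb{P}(\Ext^kV)$. Decomposability can be detected in a fixed small dimension: by a theorem of Kasman, Pedings, Reiszl and Shiota \cite{KPRS}, every Grassmannian is the zero set of linear pullbacks of the single equation of $Gr(2,4)$.

When $V$ carries a nondegenerate quadratic form, the isotropic subspaces make up a subvariety $Gr_{\iso}(k,V)$ of $Gr(k,V)$. In \cite{ST}, Seynnaeve and Tairi obtained the following analogue for the largest possible $k$.

\begin{theorem}[Seynnaeve--Tairi]\label{thm:intro}
Let $V$ be a finite-dimensional nondegenerate quadratic space over an algebraically closed field of characteristic different from $2$, and put $p=\lfloor \frac{\dim V}{2}\rfloor$. As a subset of $\mathbb{P}(\Ext^pV)$, the variety $Gr_{\iso}(p,V)$ is the common zero set of linear pullbacks of the equations of
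\begin{itemize}
\item $Gr_{\iso}(3,7)$ when $\dim V$ is odd,
\item $Gr_{\iso}(4,8)$ when $\dim V$ is even.
\end{itemize}
\end{theorem}

They deduce this from their main theorem, which needs no algebraic closure: if $\dim V>8$, then a $p$-form $\omega$ is decomposable and isotropic as soon as its contractions $\Phi_v(\omega)$ with all isotropic vectors $v$ are. Their proof splits $\omega$ into four components along a hyperbolic plane and goes through the sixteen patterns in which these can vanish. The hardest patterns lead to three further cases, which are settled by computations in coordinates.

In this paper we prove the same main theorem without this analysis. We write down the decomposable form $\omega_0$ that $\omega$ ought to be, and show that all contractions of $\omega-\omega_0$ vanish. The only property of the Grassmannian behind this is that a decomposable form is determined by one nonzero Pl\"ucker coordinate and the coordinates adjacent to it.

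The proof in \cite{ST} is the only earlier one we know of. The version for the spinor embedding, due to Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST}, is deduced from \cite{ST}. For contraction criteria in the absence of a quadratic form, see \cite{EM}. We take from \cite{ST} the maps $\Phi_v$, their description by alternating forms, and the passage from the main theorem to Theorem~\ref{thm:intro}. Lemmas~\ref{lem:chart}, \ref{lem:span} and \ref{lem:detect} below are known, and we include short proofs of all three. No result of \cite{ST} is used in the argument.

\subsection*{Organization}
Section~\ref{sec:ordinary} contains the fact about decomposable forms just mentioned. Section~\ref{sec:quadratic} sets up the maps $\Phi_v$ and proves two lemmas about them. In Section~\ref{sec:main} we state the Main Theorem~\ref{thm:main}, derive Theorem~\ref{thm:intro} from it, and prove it.

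\section{The ordinary Grassmannian}\label{sec:ordinary}

Let $V$ be a vector space of finite dimension over a field $\KK$. A \emph{$k$-form} is an element of $\Ext^kV^*$, viewed as an alternating multilinear function on $V$ by
\[
(\ell_1\wedge\cdots\wedge\ell_k)(x_1,\dots,x_k)=\det\big(\ell_i(x_j)\big).
\]
The forms $\ell_1\wedge\cdots\wedge\ell_k$ are called \emph{decomposable}. A nonzero decomposable form $\xi$ determines the span of its factors, which is $\{\ell\mid \ell\wedge\xi=0\}$.

\begin{definition}
Let $F\subseteq V$ be a subspace of dimension $k\geq1$. Two $k$-forms \emph{agree to first order at $F$} if they take the same value whenever at least $k-1$ of the arguments lie in $F$.
\end{definition}

Given a basis $f_1,\dots,f_k$ of $F$, it is enough to compare the values on the tuples $(f_1,\dots,f_{i-1},x,f_{i+1},\dots,f_k)$ with $1\leq i\leq k$ and $x\in V$. The next lemma restates the classical description of the affine charts of the Grassmannian; compare \cite{KL}.

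\begin{lemma}\label{lem:chart}
Let $\omega$ be a $k$-form that is nonzero on the $k$-dimensional subspace $F$. Then exactly one decomposable form agrees with $\omega$ to first order at $F$. If $f_1,\dots,f_k$ is a basis of $F$ with $\omega(f_1,\dots,f_k)=1$, this form can be written as $\ell_1\wedge\cdots\wedge\ell_k$ with $\ell_i(f_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Any such form $\xi=\ell_1\wedge\cdots\wedge\ell_k$ has $\det(\ell_i(f_j))=1$. After transforming the factors by a matrix of determinant $1$, we may therefore assume $\ell_i(f_j)=\delta_{ij}$. For factors normalized in this way we have $\xi(f_1,\dots,f_{i-1},x,f_{i+1},\dots,f_k)=\ell_i(x)$. So agreement to first order means that
\[
\ell_i(x)=\omega(f_1,\dots,f_{i-1},x,f_{i+1},\dots,f_k)\qquad\text{for all $i$ and $x$.}
\]
This proves uniqueness. It also proves existence, since the linear forms defined by this formula satisfy $\ell_i(f_j)=\delta_{ij}$.
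\end{proof}

\section{Quadratic spaces and isotropic contractions}\label{sec:quadratic}

From now on $\KK$ is an arbitrary field of characteristic different from $2$.

\subsection{Quadratic spaces}
By a \emph{quadratic space} we mean a finite-dimensional vector space $V$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. A subspace is \emph{isotropic} if the form vanishes identically on it, and a vector $v$ is \emph{isotropic} if $\langle v,v\rangle=0$. An isotropic subspace $L$ lies in $L^\perp$, so $\dim L\leq\frac12\dim V$. We recall a standard fact.

\begin{lemma}\label{lem:span}
A quadratic space that contains a nonzero isotropic vector $u$ is spanned by isotropic vectors.
\end{lemma}

\begin{proof}
The vectors $x\notin u^\perp$ span the space, and for each of them $x-\frac{\langle x,x\rangle}{2\langle x,u\rangle}u$ is isotropic.
\end{proof}

\begin{convention}\label{conv}
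In what follows $V$ is a quadratic space of \emph{maximal Witt index}, that is, it has an isotropic subspace of dimension $p:=\lfloor\frac{\dim V}{2}\rfloor$. Over an algebraically closed field this is automatic.
\end{convention}

For a nonzero isotropic vector $v$, the quotient $V_v:=v^\perp/\KK v$ is a quadratic space of dimension $\dim V-2$. We write $\bar x$ for the class of $x\in v^\perp$. If $M\subseteq V$ is isotropic of dimension $p$, then the image of $M\cap v^\perp$ in $V_v$ is isotropic of dimension at least $p-1$. Hence $V_v$ has maximal Witt index too.

\subsection{The isotropic Grassmann cone}
We identify $a\in V$ with the linear form $\langle a,\cdot\rangle$, so that the elements of $\Ext^kV$ are the $k$-forms on $V$. The \emph{isotropic Grassmann cone} is
\[
\Cone(k,V):=\{a_1\wedge\cdots\wedge a_k\mid \langle a_i,a_j\rangle=0\text{ for all }i,j\}\subseteq\Ext^kV,
\]
and $Gr_{\iso}(k,V)$ is its projectivization. As in \cite{ST}, a linear map $\Ext^kV\to\Ext^qW$ that sends $\Cone(k,V)$ into $\Cone(q,W)$ is called \emph{isotropic Grassmann cone preserving} (IGCP).

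\begin{definition}
For a nonzero isotropic vector $v$, the \emph{contraction} $\Phi_v\colon\Ext^kV\to\Ext^{k-1}V_v$ is given by
\[
\Phi_v(\omega)(\bar x_2,\dots,\bar x_k):=\omega(v,x_2,\dots,x_k)\qquad(x_2,\dots,x_k\in v^\perp).
\]
\end{definition}

This is well defined because $\omega$ is alternating. By elementary operations on its factors, any decomposable form can be written as $a_1\wedge\cdots\wedge a_k$ with $a_2,\dots,a_k\in v^\perp$. Expanding the determinant then gives
\begin{equation}\label{eq:decomposable}
\Phi_v(a_1\wedge\cdots\wedge a_k)=\langle a_1,v\rangle\,\bar a_2\wedge\cdots\wedge\bar a_k.
\end{equation}
Thus $\Phi_v$ preserves decomposability and is IGCP.

\subsection{Two lemmas about contractions}
The first lemma says that $\Cone(k,V)$ spans $\Ext^kV$. For earlier proofs see \cite[Section 5]{CGP}, or iterate \cite[Lemma 3.11]{ST}.

\begin{lemma}\label{lem:detect}
Let $1\leq k\leq p$. A $k$-form $\eta$ that vanishes on every $k$-dimensional isotropic subspace of $V$ is zero.
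\end{lemma}

\begin{proof}
We have $\Phi_v(\eta)=0$ for every nonzero isotropic $v$. For $k=1$ this is the assumption. For $k>1$ it follows by induction, since isotropic subspaces of $V_v$ have isotropic preimages in $v^\perp$.

Now let $c_2,\dots,c_k$ be any $k-1$ distinct members of an orthogonal basis of $V$, and let $C$ be their span. Then $V=C\oplus C^\perp$, and $C^\perp$ is a quadratic space. Its codimension is less than $p$, so it meets a $p$-dimensional isotropic subspace nontrivially. By Lemma~\ref{lem:span} it is spanned by isotropic vectors. The linear form $\eta(\cdot,c_2,\dots,c_k)$ vanishes on these vectors by the first paragraph, and it vanishes on $C$. So it is zero, and hence so are all coordinates of $\eta$ in the orthogonal basis.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\eta$ be a $k$-form on $V$.
\begin{enumerate}
\item Let $G$ be a $k$-dimensional isotropic subspace. If $\Phi_g(\eta)=0$ for three linearly independent vectors $g\in G$, then $\eta$ agrees with $0$ to first order at~$G$.
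\item Let $v,w$ span an isotropic plane. If $\Phi_w(\eta)$, $\Phi_{w+v}(\eta)$ and $\Phi_{w-v}(\eta)$ are zero, then so is $\Phi_v(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend the three vectors $g_1,g_2,g_3$ to a basis $g_1,\dots,g_k$ of $G$, and fix $i$. For each $j\in\{1,2,3\}\setminus\{i\}$, the linear form $x\mapsto\eta(g_1,\dots,g_{i-1},x,g_{i+1},\dots,g_k)$ vanishes on $g_j^\perp$, because $G\subseteq g_j^\perp$ and $\Phi_{g_j}(\eta)=0$. It thus vanishes on two distinct hyperplanes, so it is zero.

(2) For $u\in V$ put $q(u):=u\wedge\eta(u,\cdot,\dots,\cdot)$. A form vanishes on a hyperplane $u^\perp$ if and only if its wedge product with $u$ is zero: in a basis containing $u$, both conditions say that all its monomials contain $u$. So for nonzero isotropic $u$, the conditions $\Phi_u(\eta)=0$ and $q(u)=0$ are equivalent. Since $q$ is homogeneous quadratic,
\[
2q(v)=q(w+v)+q(w-v)-2q(w)=0.\qedhere
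\]
\end{proof}

\section{Universality}\label{sec:main}

\subsection{The main result and its consequence}
The following two statements are \cite[Main Theorem 4.1 and Corollary 4.2]{ST}. The only standing assumptions are $\operatorname{char}\KK\neq2$ and Convention~\ref{conv}.

\begin{maintheorem}\label{thm:main}
Let $\dim V>8$, and let $\omega\in\Ext^pV$ satisfy $\Phi_v(\omega)\in\Cone(p-1,V_v)$ for all nonzero isotropic $v\in V$. Then $\omega\in\Cone(p,V)$.
\end{maintheorem}

\begin{corollary}\label{cor:main}
Let $W$ be a quadratic space of maximal Witt index, of dimension $7$ if $\dim V$ is odd and $8$ if $\dim V$ is even. Put $r=\lfloor\frac{\dim W}{2}\rfloor$. Then $\Cone(p,V)$ is the intersection of the preimages of $\Cone(r,W)$ under all IGCP maps $\Ext^pV\to\Ext^rW$. In particular, Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}[Proof, assuming the Main Theorem~\ref{thm:main}]
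Given $\omega\notin\Cone(p,V)$, we need an IGCP map that sends it outside $\Cone(r,W)$. If $\dim V>8$, the Main Theorem provides a contraction that lowers the dimension by $2$ and keeps $\omega$ outside the cone. If $\dim V<7$, we add to $V$ an orthogonal hyperbolic plane, with isotropic basis $e,f$ and $\langle e,f\rangle=1$. The IGCP map $\omega\mapsto e\wedge\omega$ keeps $\omega$ outside the cone, because it has the IGCP left inverse $\Phi_f$.

Repeating these steps, we may assume $\dim V=\dim W$. Each of the two spaces is an orthogonal sum of hyperbolic planes and at most one line. They are therefore isometric after rescaling one of the bilinear forms, and rescaling does not change the cone.
\end{proof}

\subsection{Structure of the proof}
We choose a maximal isotropic subspace $F$ on which $\omega$ is nonzero, and let $\omega_0$ be the decomposable form that agrees with $\omega$ to first order at $F$. Call a nonzero isotropic vector $v$ \emph{good} if $\Phi_v(\omega)=\Phi_v(\omega_0)$.
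\begin{itemize}
\item Claim~\ref{claim:good} shows that all nonzero vectors of $F$ are good, and Claim~\ref{claim:isotropic} deduces that $\omega_0$ lies in the isotropic Grassmann cone.
\item Claim~\ref{claim:outside} shows that an isotropic vector outside a certain subspace $S$ is good, by placing it in a maximal isotropic subspace together with three independent vectors of $F$.
\item Claim~\ref{claim:inside} removes the exception $S$, and then Lemma~\ref{lem:detect} gives $\omega=\omega_0$.
\end{itemize}

\subsection{Proof of the main theorem}
We may assume $\omega\neq0$. By Lemma~\ref{lem:detect} there is an isotropic subspace $F$ with a basis $f_1,\dots,f_p$ such that $\omega(f_1,\dots,f_p)=1$. By Lemma~\ref{lem:chart}, $\omega$ agrees to first order at $F$ with a form
\[
\omega_0=e_1\wedge\cdots\wedge e_p,\qquad\langle e_i,f_j\rangle=\delta_{ij}.
\]
Put $E:=\Span\{e_1,\dots,e_p\}$. Then $V=F\oplus E^\perp$, and the value of $\omega_0$ depends only on the classes of its arguments modulo $E^\perp$.

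\begin{claim}\label{claim:good}
Let $G$ be a $p$-dimensional isotropic subspace on which $\omega_0$ is nonzero, and at which $\omega$ and $\omega_0$ agree to first order. Then every nonzero $v\in G$ is good. In particular, this holds for $G=F$.
\end{claim}

\begin{proof}
The forms $\Phi_v(\omega)$ and $\Phi_v(\omega_0)$ agree to first order at $G/\KK v$ and are nonzero on it. Both are decomposable, the first by hypothesis and the second by \eqref{eq:decomposable}. By the uniqueness in Lemma~\ref{lem:chart} they are equal.
\end{proof}

\begin{claim}\label{claim:isotropic}
The subspace $E$ is isotropic.
\end{claim}

\begin{proof}
Given $i$ and $j$, choose $l\notin\{i,j\}$. Since $f_l$ is good, \eqref{eq:decomposable} shows that $\Phi_{f_l}(\omega)$ is, up to sign, the wedge product of the $\bar e_m$ with $m\neq l$. This form is nonzero, and by hypothesis it lies in the isotropic Grassmann cone. So its factors span an isotropic subspace, and $\langle e_i,e_j\rangle=0$.
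\end{proof}

The assumption $\dim V>8$ means that $p\geq5$ or $\dim V=9$. Accordingly we put
\[
S:=\begin{cases}E^\perp&\text{if }p\geq5,\\ E+F&\text{if }\dim V=9.\end{cases}
\]

\begin{claim}\label{claim:outside}
Every isotropic vector $v\notin S$ is good.
\end{claim}

\begin{proof}
Write $v=f+z$ with $f\in F$ and $z\in E^\perp$. We first find a hyperplane $H$ of $F$ with
\begin{equation}\label{eq:H}
f\notin H\qquad\text{and}\qquad\dim(H\cap v^\perp)\geq3.
\end{equation}
If $p\geq5$, then $f\neq0$, and any hyperplane avoiding $f$ will do, as $p-2\geq3$. If $\dim V=9$, then $z\notin E$. So $E+\KK z$ is too large to be isotropic, which means that $\langle z,z\rangle\neq0$. From $\langle v,v\rangle=0$ we get $\langle f,v\rangle=\langle f,z\rangle=-\frac12\langle z,z\rangle\neq0$, and we take $H=F\cap v^\perp$.

Let $e\in E$ be the vector with $e\perp H$ and $\langle e,f\rangle=1$, so that also $\langle e,v\rangle=1$. Define
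\[
G:=\KK v+\{h-\langle h,v\rangle e\mid h\in H\}.
\]
The second summand is orthogonal to $v$ and lies in the isotropic subspace $H+\KK e$, so $G$ is isotropic. Modulo $E^\perp$ we have $v\equiv f$ and $h-\langle h,v\rangle e\equiv h$. Hence $G$ has dimension $p$, and $\omega_0$ is nonzero on $G$ because it is nonzero on $F$.

Finally, $G$ contains $H\cap v^\perp\subseteq F$. By \eqref{eq:H} and Claim~\ref{claim:good}, it therefore contains three linearly independent good vectors. Lemma~\ref{lem:three}(1), applied to $\omega-\omega_0$, shows that $\omega$ and $\omega_0$ agree to first order at $G$. So $v$ is good by Claim~\ref{claim:good}.
\end{proof}

\begin{claim}\label{claim:inside}
Every nonzero isotropic vector $v\in S$ is good.
\end{claim}

\begin{proof}
The hyperplane $v^\perp$ is not contained in $S$. Indeed, either $S$ has codimension $p\geq5$, or $S$ is a nondegenerate hyperplane, whereas $v^\perp$ is degenerate. By Lemma~\ref{lem:span} the space $V_v$ is spanned by isotropic vectors, and hence so is $v^\perp$. Thus there is an isotropic $w\in v^\perp\setminus S$. The isotropic vectors $w$, $w+v$ and $w-v$ lie outside $S$, so they are good by Claim~\ref{claim:outside}. Now apply Lemma~\ref{lem:three}(2) to $\omega-\omega_0$.
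\end{proof}

We have shown that $\Phi_v(\omega-\omega_0)=0$ for every nonzero isotropic $v$. So $\omega-\omega_0$ vanishes on every $p$-dimensional isotropic subspace, and $\omega=\omega_0$ by Lemma~\ref{lem:detect}. By Claim~\ref{claim:isotropic}, this form lies in $\Cone(p,V)$. The Main Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
The subspace $G$ in Claim~\ref{claim:outside} is the image of $F$ under the classical Eichler transformation attached to $e$ and $z$. The bound $\dim V>8$ serves to make this transformation fix three independent vectors of $F$, which is condition \eqref{eq:H}. The bound cannot be lowered, as the counterexamples in dimensions $7$ and $8$ in \cite[Section 5]{ST} show.
\end{remark}

\begin{remark}
Maximality of the isotropic subspaces $E$ and $F$ was used only for $\dim V=9$. With $k$ in place of $p$ and $S=E^\perp$, the same proof gives the following for every $5\leq k\leq p$: if $\omega\in\Ext^kV$ satisfies $\Phi_v(\omega)\in\Cone(k-1,V_v)$ for all nonzero isotropic $v$, then $\omega\in\Cone(k,V)$.
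\end{remark}

\end{document}
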